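# Chiral Magnetic Effect to All Orders in the External Fields from AdS/CFT Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anomalous currents of a strongly coupled plasma driven by spacetime-dependent vector and axial potentials, using Maxwell–Chern–Simons theory in the Schwarzschild-AdS₅ background. Yin, Hou and Ren computed part of the quadratic response, the AVV three-point function, and proved it finite. In the probe limit, we prove that every nonlinear order is UV and IR finite, and that for weak localized sources the whole series converges uniformly in space and time. No derivative expansion is made, and chemical potentials in an explicit range are treated exactly. The response is confined to the light cone at every order. We also give all components of the AVV function, prove the conjectured cancellation of its direction singularities, and find its soft axial limit at any nonzero photon momentum.

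## 1 Introduction and Summary

A magnetic field drives an electric current through matter with a chiral imbalance [1]. In equilibrium this chiral magnetic effect is fixed by the anomaly coefficient $\mathcal C$, through $\mathbf J=8\mathcal C\mu_A\mathsf B$. In a heavy-ion collision, however, both the field and the imbalance vary on the thermal scale. The current is then a nonlocal functional of the external vector and axial potentials $\mathsf V_\mu,\mathsf A_\mu$, and one expands it as

$$J^\mu=J^{(0)\mu}+J^{(1)\mu}+J^{(2)\mu}+\cdots .\tag{1.1}$$

Here $J^{(n)}$ has degree $n$ in the potentials, and its kernel is a retarded $(n+1)$-point function.

Holographic work began with the linear response at constant chemical potentials [2,3]. Nonlinear constitutive relations have since been obtained in a derivative expansion, or by resumming gradients at low order in the fluctuations about constant backgrounds [4,5]. Anomalous cubic and quartic effective actions are known at low orders in gradients [6,7], and scalar three-point functions were treated in [8].

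The closest work is that of Yin, Hou and Ren [9]. They expressed the components $\Lambda^{\mu j0}(q_1,q_2)$ of the AVV kernel through two Heun functions and proved their UV and IR finiteness. They conjectured that the singularities $q_iq_j/|\mathbf q|^2$ in their formula cancel at all momenta. They also argued for causality on general grounds, leaving a direct analysis open.

To our knowledge, none of this work controls the series (1.1), and convergence is not automatic. Amplitude expansions in AdS can fail at late times [10], and small nonlinear waves on spherical AdS black holes can be weakly turbulent [11]. On the black brane, damping rates tend to zero both at small momentum, through diffusion, and at large momentum [12].

We set $\pi T$ and the AdS radius to one. Let $\kappa_M$ be the coefficient of the bulk Maxwell action and $\kappa=8\mathcal C/\kappa_M>0$. The plasma starts in equilibrium, with chemical potentials satisfying

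$$|\xi_\pm|\le1,\qquad \xi_\pm=2\kappa(\mu_A\pm\mu_V).\tag{1.2}$$

The potentials are arbitrary Schwartz functions that vanish for $t\le0$. We measure their field strengths by

$$\epsilon=\kappa\sum_{|\alpha|\le19}\int d^4x\,\big(|\partial^\alpha\mathsf F^V|+|\partial^\alpha\mathsf F^A|\big).\tag{1.3}$$

Our results are as follows.

**I. Finiteness and convergence.** There is a numerical constant $C_0$ such that the covariant vector and axial currents obey

$$\sum_{|\alpha|\le8}\int_0^\infty dt\,\sup_{\mathbf x}\big|\partial^\alpha J^{(n)}_{\rm cov}\big|\le\frac{\kappa_M}{\kappa}(C_0\epsilon)^n\qquad(n\ge1).\tag{1.4}$$

Only $n=1$ needs a counterterm. For $C_0\epsilon<1$ the series converges absolutely and uniformly on spacetime. Its sum is the current of a global solution of the nonlinear bulk equations, and it returns to equilibrium as $t\to\infty$. In momentum space, every kernel is finite at real momenta for which no partial sum of the spatial momenta vanishes.

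**II. Causality.** Each $J^{(n)}(x)$ depends only on the sources in the closed past light cone of $x$. Its kernel is holomorphic in the tube $\operatorname{Im}\omega_a>|\operatorname{Im}\mathbf q_a|$, $a=1,\dots,n$.

**III. The complete AVV function.** At zero chemical potentials, all components $\Lambda^{\mu\nu\rho}$ are given by (4.5), (4.6) and the contact term in (2.6). They are real analytic wherever the four-vectors $q_1$, $q_2$ and $q_1+q_2$ are nonzero, which proves the conjecture of [9]. For a soft source $\mathsf A_0(q_2)$ and a magnetic field of any fixed momentum $q_1\ne0$,

$$\mathbf J_V^{(2)}=-\left[8\mathcal C+K(q_1)\frac{|\mathbf q_2|^2}{2\pi T\,i\omega_2-|\mathbf q_2|^2}\right]\mathsf A_0\,\mathsf B+O(|\omega_2|+|\mathbf q_2|),\tag{1.5}$$

where $K$ is the constant-$\mu_A$ kernel of [9].

Results I and II concern the probe limit, in which the metric is fixed, as in [3–5]. Result III needs no probe approximation, because metric fluctuations do not enter at that order [9].

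Section 2 sets up the equations and Section 3 constructs the iteration. Section 4 derives III, and Section 5 proves I and II. Section 6 concludes. The notation and an existence argument are in the appendices.

## 2 The Maxwell–Chern–Simons Equations in the Schwarzschild-AdS₅ Background

We use Painlevé–Gullstrand time $\tau$, defined by $d\tau=dt-z^2dz/f$ with $f=1-z^4$. The metric becomes

$$ds^2=\frac1{z^2}\left[-d\tau^2+(dz-z^2d\tau)^2+d\mathbf x^2\right].\tag{2.1}$$

It is regular at the future horizon $z=1$, and $\tau=t$ on the boundary $z=0$. We split a field strength into

$$e_i=F_{i\tau},\qquad B_i=\tfrac12\epsilon_{ijk}F_{jk},\qquad H_i=F_{zi},\qquad N=F_{z\tau}.$$

With a dot for $\partial_\tau$ and a prime for $\partial_z$, the Bianchi identities are

$$\mathbf e'=\nabla N-\dot{\mathbf H},\quad \mathbf B'=\nabla\times\mathbf H,\quad \dot{\mathbf B}=-\nabla\times\mathbf e,\quad\nabla\cdot\mathbf B=0.\tag{2.2}$$

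The vector density dual to $F_1\wedge F_2$ has components

$$\begin{aligned}\{F_1,F_2\}^\tau&=\mathbf H_1\cdot\mathbf B_2+(1\leftrightarrow2),\\ \{F_1,F_2\}^z&=\mathbf e_1\cdot\mathbf B_2+(1\leftrightarrow2),\\ \{F_1,F_2\}^i&=(\mathbf e_1\times\mathbf H_2-N_1\mathbf B_2)^i+(1\leftrightarrow2).\end{aligned}\tag{2.3}$$

It is conserved by (2.2). The equations of motion of the model [2,3,9] are $\partial_M(\sqrt{-g}F_{V,A}^{MN})=-j^N_{V,A}$, with

$$j_V=\kappa\{F^A,F^V\},\qquad j_A=\frac\kappa2\big(\{F^V,F^V\}+\{F^A,F^A\}\big).\tag{2.4}$$

Define $\mathbf E=\mathbf e-z^2\mathbf H$ and $\boldsymbol\Pi=(\mathbf H+z^2\mathbf E)/z=f\mathbf H/z+z\mathbf e$. The covariant currents are

$$J^\mu_{\rm cov}=\kappa_M\sqrt{-g}F^{z\mu}\big|_{z\to0}=\kappa_M\,(-N/z,\ \boldsymbol\Pi)\big|_{z\to0}.\tag{2.5}$$

The conserved vector current differs from the covariant one by a local quadratic term,

$$J_V^\mu=J^\mu_{V,\rm cov}+8\mathcal C\,\big(\vec{\mathsf A}\cdot\mathsf B,\ \mathsf E\times\vec{\mathsf A}-\mathsf A_0\mathsf B\big),\tag{2.6}$$

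where $\mathsf E,\mathsf B$ are the external electric and magnetic fields. Equilibrium is described by $V_\tau=-\mu_Vz^2$ and $A_\tau=-\mu_Az^2$. These signs give $\mathbf J=8\mathcal C\mu_A\mathsf B$.

The combinations $\kappa(F^A\pm F^V)$ decouple. Write either one as $\bar F+F$, where the only background component is $\bar N=-\xi z$, with $\xi=\xi_\pm$. Then $F$ obeys (2.2) and

$$\begin{aligned}\dot{\mathbf E}/z+\boldsymbol\Pi'-\nabla\times\mathbf B/z+\xi z\mathbf B&=-\mathbf j,\\ (N/z)'+\nabla\cdot\mathbf E/z&=j^\tau,\\ \dot N/z-\nabla\cdot\boldsymbol\Pi&=-j^z,\end{aligned}\tag{2.7}$$

with $j=\frac12\{F,F\}$. Its boundary potential is $\mathsf a=\kappa(\mathsf A\pm\mathsf V)$, with field strength $\mathsf F$.

## 3 The Solution Algorithm

### 3.1 The iteration

For a given conserved $j$, let $\mathcal Rj$ be the retarded solution of the linear system (2.2), (2.7) that vanishes at the boundary and is regular at the horizon. We construct it in Section 3.2.

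To impose the boundary data, let $F_\ell$ be the field strength of

$$a_\mu=\mathsf a_\mu-\tfrac12z^2\ln z\;s_\mu,\qquad a_z=0,\qquad s_\mu=\partial^\lambda\mathsf F_{\lambda\mu}.\tag{3.1}$$

Inserting $F_\ell$ in (2.7) defines a conserved current $j_\ell$. The $1/z$ terms cancel in the first two equations, and the $\ln z$ term cancels in the third because $\partial^\mu s_\mu=0$. Hence $F_\ell$ and $j_\ell$ are finite sums of continuous functions on $[0,1]$ times derivatives of $\mathsf F$. These derivatives have order at most two in $F_\ell$ and at most three in $j_\ell$.

The expansion (1.1) is generated by

$$F^{(1)}=F_\ell-\mathcal Rj_\ell,\qquad F^{(n)}=\mathcal Rj^{(n)},\qquad j^{(n)}=\frac12\sum_{p=1}^{n-1}\{F^{(p)},F^{(n-p)}\}.\tag{3.2}$$

The field $F_\ell$ contributes $-(\ln z+\frac12)s^\mu+o(1)$ to $\sqrt{-g}F^{z\mu}$. This logarithm is the usual divergence of the two-point function, and we subtract it.

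### 3.2 The retarded solution

Fourier transform in $\mathbf x$ and fix $k=|\mathbf k|>0$. Let $j$ be conserved, zero for $\tau\le0$, and smooth in $\tau$ with values in $C[0,1]$. We use the norms

$$\|j\|^2=\int_0^1|j|^2dz+|j(0)|^2,\qquad\|F\|_E^2=\int_0^1|F|^2\frac{dz}z .$$

Throughout, $C$ and $c$ denote positive constants independent of $k$ and of $\xi\in[-1,1]$.

Every polarization reduces to the following system for $U=(X,Y,Z)$:

$$\begin{aligned}\dot X&=-z^{-\sigma}[z^\sigma(Y+z^2X)]'+(k+bz^2)Z+S_X,\\ \dot Y&=-(X+z^2Y)'+S_Y,\\ \dot Z&=-k(X+z^2Y)+S_Z,\qquad\qquad Z'=kY .\end{aligned}\tag{3.3}$$

We write it as $\dot U=\mathsf LU+S$ on the Hilbert space

$$\mathfrak H=\{U\in L^2(z^\sigma dz)^3:\ Z'=kY\}.$$

For helicity $h=\pm1$ the curl acts as $hk$, and (3.3) holds with

$$\sigma=-1,\quad b=-h\xi,\quad U=(E_h,H_h,hB_h),\quad S=(-zj_h,0,0).\tag{3.4}$$

In the longitudinal sector we first remove the source from the Gauss law. Put

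$$(Ig)(z)=\int_0^ze^{-k(z-y)}g(y)\,dy,\qquad\chi=Ij^\tau,$$

so that $\chi'+k\chi=j^\tau$. Then (3.3) holds with $\sigma=1$, $b=0$ and

$$\begin{aligned}U&=\big(-iH_\parallel/z,\ \ \chi-iE_\parallel/z,\ \ N/z-\chi\big),\\ S&=\big(j^\tau+\chi/z,\ \ ij_\parallel+\dot\chi+(z^2\chi)',\ \ kz^2\chi-\dot\chi-j^z\big).\end{aligned}\tag{3.5}$$

Conservation of $j$ gives $S_Z'=kS_Y$. After one integration by parts it also gives

$$\dot\chi=-j^z+e^{-kz}j^z(0)+kI(j^z-ij_\parallel).$$

On $L^2(0,1)$, the operators $I$ and $kI$ have norm at most 1 by Young's inequality, and $z^{-1}I$ has norm at most 2 by Hardy's inequality. Therefore $S\in\mathfrak H$ and

$$\|S\|_{\mathfrak H}+\|\chi\|+\|\dot\chi\|\le C\|j\| .\tag{3.6}$$

No power of $k$ is lost here, which is needed to sum the series.

Appendix B shows that $\mathsf L$ generates a semigroup. We define $\mathcal Rj$ through (3.4), (3.5) and

$$U(\tau)=\int_0^\tau e^{(\tau-s)\mathsf L}S(s)\,ds .\tag{3.7}$$

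The operator $\mathcal R$ commutes with $\partial_\tau$ and $\nabla$.

## 4 Chiral Magnetic Current

In this section $\xi=0$. We use the variables of [9]: static time $t$, $u=z^2$, and $(\mathfrak w,\mathfrak q)=(\omega,\mathbf q)/2\pi T$. A prime now means $\partial_u$.

Put $\mathcal H_i=F_{ui}$ and $\mathcal N=F_{ut}$. The components $(j^t,j^u,\mathbf j)$ are given by (2.3) and (2.4), with $\mathcal H,\mathcal N$ in place of $\mathbf H,N$. The field equations read

$$\begin{gathered}(f\mathcal H)'-\frac{i\mathfrak w\,\mathbf e}{2uf}-\frac{i\,\mathfrak q\times\mathbf B}{2u}=-\frac{\mathbf j}2,\qquad \mathcal N'+\frac{i\,\mathfrak q\cdot\mathbf e}{2uf}=\frac{j^t}2,\\ \mathfrak w\mathcal N+f\,\mathfrak q\cdot\mathcal H=-\frac i4j^u,\qquad\mathbf e'=2i(\mathfrak w\mathcal H+\mathfrak q\mathcal N).\end{gathered}\tag{4.1}$$

### 4.1 All components of the AVV function

The two Heun functions of [9] solve

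$$(f\psi_1')'+\frac{\mathfrak w^2-\mathfrak q^2f}{uf}\psi_1=0,\qquad(uf\phi')'+\frac{\mathfrak w^2-\mathfrak q^2f}{f}\phi=0,\tag{4.2}$$

and are asymptotic to $(1-u)^{-i\mathfrak w/2}$ at the horizon. Define

$$\psi=\frac{\psi_1}{\psi_1(0)},\qquad\zeta=uf\phi',\qquad D=\zeta(0),\qquad\theta=\frac{\zeta/D-\psi}{\mathfrak q^2}.\tag{4.3}$$

For an arbitrary boundary potential $\mathsf a$ with fields $\mathsf E,\mathsf B$, the first-order solution is

$$\begin{gathered}\mathbf B=\psi\,\mathsf B,\qquad\mathbf e=\psi\,\mathsf E+\theta\,\mathfrak q(\mathfrak q\cdot\mathsf E),\qquad\mathcal N=-\frac{i\phi}{2D}\,\mathfrak q\cdot\mathsf E,\\ \mathcal H=\frac1{\mathfrak w}\Big(\frac{\mathbf e'}{2i}-\mathfrak q\mathcal N\Big)=\psi'\,\mathsf a_\perp-\frac{\mathfrak w\,\mathfrak q}{f\mathfrak q^2}\mathcal N .\end{gathered}\tag{4.4}$$

For the second-order field, write $\mathcal H_\perp=\mathbf a_\perp'$ with $\mathbf a_\perp(0)=0$. Equations (4.1) and (4.2) give three Green identities:

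$$\begin{aligned}\big[f(\psi\mathcal H_\perp-\psi'\mathbf a_\perp)\big]'&=-\tfrac12\psi\,\mathbf j_\perp,\\ \big[\zeta f\,\mathfrak q\cdot\mathcal H-\tfrac i2\mathfrak w\phi\,\mathfrak q\cdot\mathbf e\big]'&=-\tfrac12\big(\zeta\,\mathfrak q\cdot\mathbf j+\tfrac i2\mathfrak q^2\phi j^u\big),\\ \big[uf\phi\mathcal N'-\zeta\mathcal N\big]'&=\tfrac12\phi\big[(ufj^t)'-i\mathfrak wj^u/2f\big].\end{aligned}$$

Section 5.2 shows that $F^{(2)}/z$ is bounded in the coordinates (2.1). Regularity there implies that $2f\mathcal H-\mathbf e$ and $2fj^t-j^u$ vanish at the horizon. So do $f\psi'-i\mathfrak w\psi$ and $\zeta-i\mathfrak w\phi$. With (4.1), all three brackets on the left therefore vanish at $u=1$.

At $u=0$ the brackets equal $\mathcal H_\perp$, $D\,\mathfrak q\cdot\mathcal H$ and $-D\mathcal N$. Since $J_{\rm cov}=2\kappa_M(-\mathcal N,\mathcal H)|_{u=0}$, we obtain

$$\mathbf J^{(2)}_{\rm cov}=\kappa_M\int_0^1du\left[\psi\,\mathbf j+\theta\,\mathfrak q(\mathfrak q\cdot\mathbf j)+\frac{i\phi}{2D}\,\mathfrak q\,j^u\right],\tag{4.5}$$

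$$J^{(2)0}_{\rm cov}=-\frac{\kappa_M}D\int_0^1du\,\phi\left[(ufj^t)'-\frac{i\mathfrak w}{2f}j^u\right].\tag{4.6}$$

Here $\psi,\theta,\phi,D$ carry the momentum $q=q_1+q_2$. Take $j=\kappa\{F^A(q_2),F^V(q_1)\}$, with both factors given by (4.4), and add the contact term in (2.6). The result is $\Lambda^{\mu\nu\rho}\mathsf V_\nu\mathsf A_\rho$ for arbitrary polarizations. Taking $j=j_A$ instead gives the covariant axial current, including the chiral separation and AAA responses.

### 4.2 Cancellation of the direction singularities

First, neither $\psi_1(0)$ nor $D$ vanishes at real $q\ne0$.

For $\mathfrak w\ne0$, the fluxes $\operatorname{Im}(f\bar\psi_1\psi_1')$ and $\operatorname{Im}(uf\bar\phi\phi')$ are independent of $u$ and equal $\mathfrak w$. If $\psi_1(0)$ or $D$ were zero, the corresponding flux would vanish at $u=0$.

For $\mathfrak w=0$, such a zero and an integration by parts in (4.2) would give, respectively,

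$$\int_0^1\big(f|\psi_1'|^2+\mathfrak q^2|\psi_1|^2/u\big)du=0\quad\text{or}\quad\int_0^1\big(uf|\phi'|^2+\mathfrak q^2|\phi|^2\big)du=0 .$$

Both are impossible for $\mathfrak q\neq0$.

Second, $\theta$ has no pole at $\mathfrak q^2=0$ when $\mathfrak w\ne0$. There (4.2) gives $f\zeta'=-\mathfrak w^2\phi$, and hence

$$(f\zeta')'+\frac{\mathfrak w^2}{uf}\zeta=0 .$$

Thus $\zeta$ is an in-falling solution of the equation for $\psi_1$. Its boundary value is $D$, so $\zeta=D\psi$, and the numerator of $\theta$ vanishes for all $u$.

Third, the integrals preserve analyticity. The Frobenius expansions of (4.2) are holomorphic in $(\mathfrak w,\mathfrak q^2)$ for $\operatorname{Im}\mathfrak w>-1$. One of the two forms of $\mathcal H$ in (4.4) applies near any real $q\neq0$. All integrands are therefore holomorphic near any real point with $q_1,q_2,q\ne0$.

At $u=0$ the integrands grow at most like a power of $|\ln u|$. At $u=1$, each of $\mathbf e$, $\mathbf B$, $\mathcal N$ and $\mathcal H-\mathbf e/2f$ is $(1-u)^{-i\mathfrak w/2}$ times an analytic function. The pole in $\mathbf j$ cancels because $\mathbf e_1\times\mathbf e_2+\mathbf e_2\times\mathbf e_1=0$. The poles in (4.6) cancel because $2fj^t-j^u$ contains a factor $1-u$.

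In a small complex neighbourhood, the integrands are thus bounded by a constant times $u^{-1/2}(1-u)^{-1/2}$, so the integrals are holomorphic. In particular, no direction dependence survives as $\mathbf q\to0$ at $\omega\ne0$.

### 4.3 Infrared limits

Let the axial source be $\mathsf A_0(q_2)$, and put $\delta=|\mathfrak w_2|+\mathfrak q_2^2$. From [9,13],

$$D_2\equiv D(q_2)=i\mathfrak w_2-\mathfrak q_2^2+O(\delta^2),$$

so $|D_2|\ge c\delta$ for small real $q_2$.

The function $\tilde\phi=(1-u)^{i\mathfrak w_2/2}\phi(q_2|u)$ equals 1 at $q_2=0$. Its Frobenius expansions give $\tilde\phi-1=O(\delta(1+|\ln u|))$ and $u\tilde\phi'=O(\delta)$. By (4.4), the axial fields $\mathbf e$ and $\mathcal H-\mathbf e/2f$ are then $O(|\mathfrak q_2|)$, up to integrable logarithms.

Hence $j^u$ and $\mathfrak q\cdot\mathbf j$ tend to zero, and the surviving source is

$$\mathbf j=-\kappa\,\frac{\mathfrak q_2^2}{D_2}\,\mathsf A_0\,\psi(q_1|u)\,\mathsf B .$$

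Equations (4.5) and (2.6) now give (1.5), with $K(q_1)=8\mathcal C\int_0^1\psi(q_1|u)^2du$.

The homogeneous limit of (1.5) is $-8\mathcal C\mathsf A_0\mathsf B$, as the anomaly requires. The static limit is $(K(q_1)-8\mathcal C)\mathsf A_0\mathsf B$. The two orders of limits therefore differ by exactly $K(q_1)\mathsf A_0\mathsf B$.

As a check, let all momenta be small, with $\mathfrak w\sim\mathfrak q^2$. Then $\psi\simeq\phi\simeq1$, $\zeta\simeq D+\mathfrak q^2u$ and $\theta\simeq u/D$. Our formulas reduce to

$$\mathbf J_V^{(2)}\simeq-8\mathcal C\mathsf A_0\frac{i\mathfrak w_2}{D_2}\Big[\mathsf B+\frac{\mathfrak q\,(\mathfrak q_2\cdot\mathsf B)}D\Big],\qquad J_V^{(2)0}\simeq8\mathcal C\mathsf A_0\frac{\mathfrak w_2\,\mathfrak q_2\cdot\mathsf B}{DD_2},$$

which are the leading-order results of [9].

## 5 The UV and IR Convergence to All Orders

We return to the coordinates $(\tau,z)$ and to $|\xi|\le1$. This section does not use Section 4.

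### 5.1 Late times

We first prove

$$\|e^{\tau\mathsf L}\|\le Ce^{-c\gamma\tau},\qquad\gamma=\frac{k^2}{1+k^4}.\tag{5.1}$$

The strategy is the standard combination of Killing energy, red-shift and Morawetz estimates [14]. Dunn and Warnick applied it to a scalar field on the toric AdS black hole [15]. Here a single polynomial multiplier handles all polarizations and momenta.

Set $S=0$. The coefficients of (3.3) are real, so we may take $U$ real. Write $\varphi=Z/k$, $W=X^2+Y^2+Z^2$ and $\langle g\rangle=\int_0^1z^\sigma g\,dz$, so that $\langle W\rangle=\|U\|_{\mathfrak H}^2$. Direct differentiation gives

$$\begin{aligned}&\partial_\tau\tfrac W2+z^{-\sigma}\big[z^\sigma(XY+\tfrac12z^2W)\big]'\\&\qquad=\tfrac z2\big[(2+\sigma)(Z^2-X^2)-(2-\sigma)Y^2\big]+bz^2XZ,\end{aligned}\tag{5.2}$$

$$\begin{aligned}&\partial_\tau(XY)+z^{-\sigma}\big[z^\sigma\big(\tfrac12(X^2+Y^2-Z^2)+z^2XY\big)\big]'\\&\qquad=\tfrac\sigma{2z}(X^2-Y^2-Z^2)-2zXY+bz^2YZ .\end{aligned}\tag{5.3}$$

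We compute on the smooth core of Appendix B, where all boundary terms at $z=0$ vanish.

**Boundedness.** The Killing energy satisfies

$$\mathcal T=\tfrac12\langle W+2z^2XY+bz^2Z\varphi\rangle,\qquad\dot{\mathcal T}=-(X+Y)^2\big|_{z=1}\le0 .\tag{5.4}$$

The term containing $b$ occurs only for $\sigma=-1$. In that case $\varphi(0)=0$ and $\varphi'=Y$, so Cauchy–Schwarz gives $\varphi^2\le\frac12\operatorname{artanh}(z^2)\langle fY^2\rangle$. Hence $\langle z^4\varphi^2\rangle\le\frac18\langle fY^2\rangle$, and

$$|\langle bz^2Z\varphi\rangle|\le\tfrac12\langle Z^2\rangle+\tfrac1{16}\langle fY^2\rangle .\tag{5.5}$$

Since $X^2+Y^2+2z^2XY=(X+z^2Y)^2+fY^2\ge(1-z)(X^2+Y^2)$, we have

$$\tfrac14\langle(1-z)(X^2+Y^2)+Z^2\rangle\le\mathcal T\le C\langle W\rangle .$$

Now integrate (5.2). Its horizon flux is nonnegative, and $z^2|XZ|\le\frac z4X^2+Z^2$. Thus

$$\tfrac12\partial_\tau\langle W\rangle\le\big\langle-\tfrac z4(X^2+Y^2)+\tfrac52Z^2\big\rangle\le-\tfrac14\langle W\rangle+C\mathcal T .\tag{5.6}$$

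Together with (5.4), this gives $\|e^{\tau\mathsf L}\|\le C$ uniformly in $k$ and $\tau$.

**Integrated decay.** The functional $\mathcal L=\langle\varphi X\rangle-\frac12\varphi(1)^2$ obeys

$$\dot{\mathcal L}=\langle Y^2+Z^2-X^2+bz^2Z\varphi\rangle .\tag{5.7}$$

Define

$$\mathcal M=\big\langle zXY+\tfrac16z^3W\big\rangle+\tfrac{1+\sigma}2\mathcal L-\tfrac23\mathcal T .$$

Integrate $z$ times (5.3) plus $z^3/3$ times (5.2), and use (5.4), (5.7) and $b(1+\sigma)=0$. The terms in $XY$ and in $(X+Y)^2|_{z=1}$ cancel, leaving

$$\begin{aligned}\dot{\mathcal M}={}&\Big\langle Y^2+\frac{z^4}6\big[(1-\sigma)X^2+(1+\sigma)Y^2+(5+\sigma)Z^2\big]\Big\rangle\\&+b\big\langle z^3YZ+\tfrac13z^5XZ\big\rangle+\tfrac13Z(1)^2 .\end{aligned}$$

For $\sigma=-1$, use $z^3|YZ|\le\frac12(Y^2+z^4Z^2)$ and $z^5|XZ|\le z^4(X^2+\frac14Z^2)$. Since $|b|\le1$, both sectors satisfy

$$\dot{\mathcal M}\ge\tfrac12\langle Y^2\rangle+\tfrac13Z(1)^2 .\tag{5.8}$$

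The constraint $Z'=kY$ gives

$$Z^2\le\tfrac12k^2z^2\langle Y^2\rangle\quad(\sigma=-1),\qquad|Z-Z(1)|^2\le k^2|\ln z|\langle Y^2\rangle\quad(\sigma=1).$$

In both cases $\langle Z^2\rangle\le Z(1)^2+k^2\langle Y^2\rangle$ and $Z(1)^2\le C\langle Z^2+k^2Y^2\rangle$. With (5.5), (5.7) and (5.8), it follows that

$$\langle W\rangle\le C(1+k^2)\dot{\mathcal M}-\dot{\mathcal L},\qquad|\mathcal L|+|\mathcal M|\le C(1+k^{-2})\langle W\rangle .$$

Integrating in time and using boundedness, we find

$$\tau\langle W\rangle_\tau\le C\int_0^\tau\langle W\rangle_s\,ds\le C\gamma^{-1}\langle W\rangle_0 .$$

The semigroup therefore has norm at most $\frac12$ after a time $C/\gamma$. Iterating proves (5.1).

For $F=\mathcal Rj$, equations (3.6), (3.7) and (5.1) now give

$$\sup_\tau\|F\|_E\le C\int\|j\|\,d\tau,\qquad\int\|F\|_E\,d\tau\le\frac C\gamma\int\|j\|\,d\tau .\tag{5.9}$$

### 5.2 The boundary and the horizon

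Let $\partial^\alpha$ denote derivatives in $(\tau,\mathbf x)$, with $\nabla=i\mathbf k$. Define

$$[g]_m=\sum_{|\alpha|\le m}\|\partial^\alpha g\|,\qquad|g|_m=\sum_{|\alpha|\le m}\sup_z|\partial^\alpha g|,$$

$$\Theta=\sum_{|\alpha|\le2}\|\partial^\alpha F\|_E+[j]_1+|j|_0 .$$

**Boundary (UV).** By (2.2), the fields $\mathbf e,\mathbf B$ and their $z$-derivatives lie in $L^2(dz/z)$. They must therefore vanish at $z=0$. Cauchy–Schwarz then gives

$$|\mathbf e/z|_1+|\mathbf B/z|_1\le C\Theta .$$

Since $\mathbf E/z=\mathbf e/z-z\mathbf H$, the first two equations of (2.7) bound $\boldsymbol\Pi'$ and $(N/z)'$ in $L^1(0,1)$ by $C\Theta$. The averages of $\boldsymbol\Pi$ and $N/z$ over $[\frac12,1]$ are bounded by $C\|F\|_E$. Consequently both are continuous on $[0,1]$, with

$$|\boldsymbol\Pi|_0+|N/z|_0\le C\Theta .$$

The limit (2.5) thus exists without subtraction for every field of the form $\mathcal Rj$.

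**Horizon (IR).** It remains to bound $\boldsymbol\eta=\mathbf H/z$. On $[0,\frac12]$ this follows from $f\boldsymbol\eta=\boldsymbol\Pi-z\mathbf e$. On $[\frac12,1)$, equations (2.2) and (2.7) give

$$2z^2\dot{\boldsymbol\eta}-f\boldsymbol\eta'+4z^3\boldsymbol\eta=\mathbf j+\xi z\mathbf B+\mathbf e+z\nabla N+\frac{\dot{\mathbf e}-\nabla\times\mathbf B}z .$$

The right side is continuous on $[\frac12,1]$ and bounded by $C\Theta$. For the term $\nabla N$, this follows from the Gauss law multiplied by $k$.

The backward characteristics stay in $[\frac12,1)$, and the damping rate along them is $2z\ge1$. Integrating back to $\tau=0$ shows that $\boldsymbol\eta$ extends continuously to the horizon, with

$$|\boldsymbol\eta(\tau,z)|\le C\int_0^\tau e^{-(\tau-s)}\Theta(s)\,ds .$$

Applying these bounds to $\partial^\alpha j$ and using (5.9), we conclude that

$$\int d\tau\,|F/z|_m\le C\int d\tau\,\big(\gamma^{-1}[j]_{m+2}+|j|_m\big).\tag{5.10}$$

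For $j\propto e^{-i\omega\tau}$ with real $\omega$, (5.1) lets us start (3.7) at $-\infty$. The same argument gives

$$|F/z|_0\le C\gamma^{-1}(1+|\omega|+k)^2|j|_0 .$$

Using this at each step of (3.2) proves the finiteness of the momentum-space kernels stated in I.

### 5.3 Summation of the series

Introduce the norms

$$\begin{aligned}\|F\|_{\mathcal X}&=\sup_{\mathbf k,\tau}[F]_{16}+\int d^3k\,d\tau\,|F|_8,\\ \|j\|_{\mathcal Y}&=\sup_{\mathbf k}\int d\tau\,[j]_{16}+\int d^3k\,d\tau\,|j|_8 .\end{aligned}$$

We have $[j]_{10}\le C(1+k)^{-6}[j]_{16}$, and

$$\int\frac{d^3k}{\gamma\,(1+k)^6}=4\pi\int_0^\infty\frac{1+k^4}{(1+k)^6}\,dk<\infty .\tag{5.11}$$

The first estimate in (5.9), together with (5.10) for $m=8$, therefore gives

$$\|\mathcal Rj\|_{\mathcal X}+\int d^3k\,d\tau\,|\mathcal Rj/z|_8\le C\|j\|_{\mathcal Y}.\tag{5.12}$$

Next we show that

$$\|\{F,G\}\|_{\mathcal Y}\le C\|F\|_{\mathcal X}\|G\|_{\mathcal X}.\tag{5.13}$$

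The bracket has constant coefficients and becomes a convolution in $\mathbf k$.

When at most 16 derivatives act on it, one factor receives at most 8. Bound that factor in $L^1_{\mathbf k,\tau}L^\infty_z$, and the other by the supremum of $\|\cdot\|$ over $\mathbf k,\tau$. This controls the first part of the $\mathcal Y$ norm.

When at most 8 derivatives act, one factor receives at most 4. For that factor use $\sup_\tau|F|_4\le\int|F|_5\,d\tau$, which holds because $F$ vanishes initially. This controls the second part and proves (5.13).

The same estimates hold with $(8,16)$ replaced by $(m,2m)$ for any $m\ge8$, with constants depending on $m$. By induction, every $F^{(n)}$ is smooth in $\tau$, continuous in $z$ and rapidly decreasing in $\mathbf k$. Every $j^{(n)}$ is therefore a source of the kind assumed in Section 3.2.

Put $a_n=\|F^{(n)}\|_{\mathcal X}$. The description of $F_\ell$ and $j_\ell$ in Section 3.1 gives $\|F_\ell\|_{\mathcal X}+\|j_\ell\|_{\mathcal Y}\le C\epsilon$. This accounts for the $16+3$ derivatives in (1.3). Hence, for a fixed constant $C_1$,

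$$a_1\le C_1\epsilon,\qquad a_n\le C_1\sum_{p=1}^{n-1}a_pa_{n-p}.$$

This is the Catalan recursion, so

$$a_n\le C_1\epsilon\,(4C_1^2\epsilon)^{n-1}.$$

By (5.13), $\|j^{(n)}\|_{\mathcal Y}$ obeys the same bound up to a constant. The second term of (5.12), with Fourier inversion and (2.5), then proves (1.4). We choose $C_0\ge4C_1^2$.

A bound on $\int dt\sup_{\mathbf x}(|g|+|\partial_tg|)$ also bounds $\sup|g|$, and it forces $\sup_{\mathbf x}|g|\to0$ as $t\to\infty$. For $C_0\epsilon<1$, the series for the bulk field and for the current therefore converge uniformly, and their sums relax to equilibrium. Uniform convergence lets us pass to the limit in (2.2) and (2.7), with $j=\frac12\{F,F\}$. This completes the proof of I.

### 5.4 Relativistic causality

For $F=\mathcal Rj$ in position space, define

$$w=\frac{\mathbf E^2+\mathbf H^2+2z^2\mathbf E\cdot\mathbf H+\mathbf B^2+N^2}{2z},\qquad\mathbf P=\frac{\mathbf e\times\mathbf B}z-N\boldsymbol\Pi .$$

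Equations (2.2) and (2.7) imply

$$\dot w+(\mathbf e\cdot\boldsymbol\Pi)'+\nabla\cdot\mathbf P=-\xi z\,\mathbf e\cdot\mathbf B-\mathbf e\cdot\mathbf j-Nj^z .\tag{5.14}$$

The radial flux $\mathbf e\cdot\boldsymbol\Pi$ is zero at the boundary and equals $\mathbf e^2\ge0$ at the horizon.

For each Cartesian component, both $e_i^2$ and $z^2\Pi_i^2$ are at most $E_i^2+H_i^2+2z^2E_iH_i$. For a unit vector $\mathbf n$, the flux $\mathbf n\cdot\mathbf P$ involves only the components of $\mathbf e$ perpendicular to $\mathbf n$ and the component of $\boldsymbol\Pi$ along it. Hence $|\mathbf n\cdot\mathbf P|\le w$. Likewise $|\xi z\,\mathbf e\cdot\mathbf B|\le w$.

Suppose that $j$ vanishes for all $z$ on the cone $|\mathbf x-\mathbf x_0|\le t_0-\tau$. Let $Q(\tau)$ be the integral of $w$ over $z$ and over the section of this cone. Then (5.14) gives $\dot Q\le Q$. Since $Q(0)=0$, the field vanishes on the cone.

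Both $F_\ell$ and $j_\ell$ are local in the sources, and the bracket is local in the fields. By induction in (3.2), an $n$-linear response therefore vanishes at $x_0$ whenever any one of its sources vanishes on the past cone of $x_0$.

By (1.4) and translation invariance, the kernel is a tempered distribution in the $n$ separations $x_0-x_a$. We have just shown that it is supported in a product of closed forward cones. The Fourier transform of such a distribution is the boundary value of a function holomorphic in the product of forward tubes [16]. This proves II.

## 6 Concluding Remarks and Outlooks

In the probe limit, the AVV term is the first nonlinear term of a convergent and causal expansion. Truncating (1.1) after $J^{(2)}$ leaves an error of at most

$$\frac{\kappa_M}{\kappa}\,\frac{(C_0\epsilon)^3}{1-C_0\epsilon}$$

at every point of spacetime. The diffusion denominators found in [9] recur at higher orders, but they cause no secular growth for localized sources. The reason is (5.11): the diffusion time $1/k^2$ is integrable in three spatial dimensions.

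Some restriction on the chemical potentials is necessary, because the homogeneous state becomes unstable to a helical phase [17]. The numerical threshold of Ooguri and Park corresponds to $|\xi|\approx6.9$ in our normalization. We have not optimized the range (1.2) or the number of derivatives in (1.3), and we have not evaluated $C_0$.

Our proof does not cover a permanent uniform magnetic field, or gravitational back-reaction beyond second order. The first would require a version of (5.1) with coupled longitudinal and transverse modes. The second would also bring in the sound and shear modes.

## Appendix A: Notation List

| Symbol | Meaning |
|---|---|
| $\mathsf V,\mathsf A,\mathsf a,\mathsf E,\mathsf B$ | Boundary potentials and fields |
| $\mathbf e,\mathbf B,\mathbf H,N$ | Bulk field strength in the coordinates $(\tau,z)$ |
| $\mathbf E,\boldsymbol\Pi$ | Combinations defined above (2.5) |
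| $\mathcal H,\mathcal N$ | Radial components in the coordinates $(t,u)$ |
| $\psi,\phi,\zeta,\theta,D$ | Heun functions and derived quantities, (4.2) and (4.3) |
| $\mathcal R$, $\mathsf L$ | Retarded solution operator and generator of (3.3) |

## Appendix B: Existence of the Linear Evolution

Let $\mathcal D\subset\mathfrak H$ consist of the triples that are smooth on $[0,1]$ and have $Y=O(z)$. For $\sigma=-1$, require also $X,Z=O(z^2)$. Then $\mathsf L\mathcal D\subset\mathfrak H$, and the boundary terms at $z=0$ in Section 5.1 vanish. By (5.6), $\mathsf L-\lambda_0$ is dissipative on $\mathcal D$ for some $\lambda_0>0$.

We use the Lumer–Phillips theorem [18]: if a densely defined operator $A$ is dissipative and $\lambda-A$ has dense range for some $\lambda>0$, then its closure generates a contraction semigroup.

Consider data $G\in\mathfrak H$ with $G_X,G_Y\in C_c^\infty(0,1)$ and $G_Z=k\int_0^zG_Y$. They belong to $\mathcal D$ and are dense in $\mathfrak H$. For $\sigma=-1$, density follows from $Z=k\int_0^zY$. For $\sigma=1$, it is the fact that functions vanishing near the centre of a disc are dense in $H^1$ of the disc.

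Take $\lambda>\lambda_0$. In $(\lambda-\mathsf L)U=G$, substitute $Z=k\varphi$, $Y=\varphi'$ and $X=G_Z/k-\lambda\varphi-z^2\varphi'$. This leaves

$$z^{-\sigma}(z^\sigma f\varphi')'-2\lambda z^2\varphi'-\big[\lambda^2+(2+\sigma)\lambda z+k^2+bkz^2\big]\varphi=g,$$

where $g$ is smooth, zero near $z=0$ and analytic near $z=1$. The Frobenius exponents are $0,-\lambda/2$ at $z=1$ and $0,1-\sigma$ at $z=0$.

There are thus a particular solution and a nonzero homogeneous solution, both analytic at $z=1$. The homogeneous one cannot be a multiple of the regular solution $z^{1-\sigma}(1+\cdots)$ at $z=0$. If it were, it would give an eigenvector in $\mathcal D$ with eigenvalue $\lambda$, contradicting dissipativity. Adding a suitable multiple of it therefore makes the particular solution regular at $z=0$. The resulting $U$ lies in $\mathcal D$, so the range is dense.

Hence the closure of $\mathsf L$ generates a semigroup, with core $\mathcal D$. The functionals $\mathcal T,\mathcal L,\mathcal M$ and $Z(1)^2$ are bounded quadratic forms on $\mathfrak H$. The relations $\dot{\mathcal T}\le0$ and (5.6)–(5.8) therefore extend from $\mathcal D$ to the full domain by continuity in the graph norm. The bound (5.1) then extends to $\mathfrak H$ by density.

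## References

[1] K. Fukushima, D. E. Kharzeev and H. J. Warringa, *Chiral magnetic effect*, arXiv:0808.3382.

[2] H.-U. Yee, *Holographic chiral magnetic conductivity*, arXiv:0908.4189.

[3] A. Gynther, K. Landsteiner, F. Pena-Benitez and A. Rebhan, *Holographic anomalous conductivities and the chiral magnetic effect*, arXiv:1005.2587.

[4] Y. Bu, M. Lublinsky and A. Sharon, *Anomalous transport from holography*, Parts I and II, arXiv:1608.08595, 1609.09054; Y. Bu, T. Demircik and M. Lublinsky, arXiv:1807.08467, 1807.11908, 1903.00896.

[5] M. Lublinsky and H. Tzarfati, *Chiral plasma under strong magnetic fields: a holographic analysis of transport phenomena*, arXiv:2606.10689.

[6] M. Rangamani, J. Virrueta and S. Zhou, *Anomalous hydrodynamics effective actions from holography*, arXiv:2306.01055.

[7] M. Baggioli, Y. Bu and X. Sun, *Chiral anomalous magnetohydrodynamics in action: effective field theory and holography*, arXiv:2412.02361.

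[8] C. Pantelidou and B. Withers, *Thermal three-point functions from holographic Schwinger-Keldysh contours*, arXiv:2211.09140.

[9] L. Yin, D. Hou and H.-c. Ren, *Chiral magnetic effect and three-point function from AdS/CFT correspondence*, arXiv:2102.04851.

[10] S. Bhattacharyya and S. Minwalla, *Weak field black hole formation in asymptotically AdS spacetimes*, arXiv:0904.0464.

[11] C. Kehle and G. Moschidis, *Weakly turbulent dynamics on Schwarzschild-AdS black hole spacetimes*, arXiv:2604.12118.

[12] G. Festuccia and H. Liu, *A Bohr-Sommerfeld quantization formula for quasinormal frequencies of AdS black holes*, arXiv:0811.1033.

[13] G. Policastro, D. T. Son and A. O. Starinets, *From AdS/CFT correspondence to hydrodynamics*, arXiv:hep-th/0205052.

[14] M. Dafermos and I. Rodnianski, *Lectures on black holes and linear waves*, arXiv:0811.0354.

[15] J. Dunn and C. Warnick, *The Klein-Gordon equation on the toric AdS-Schwarzschild black hole*, Class. Quantum Grav. **33** (2016) 125010.

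[16] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That*, Benjamin, 1964, Chapter 2.

[17] S. Nakamura, H. Ooguri and C.-S. Park, *Gravity dual of spatially modulated phase*, arXiv:0911.0679; H. Ooguri and C.-S. Park, *Holographic end-point of spatially modulated phase transition*, arXiv:1007.3737.

[18] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000, Section II.3.
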